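\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathscr{S}_c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}

\title{The van Est map as a classical limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosmeijer and Posthuma showed that the van Est map on the deformation complex of a Lie groupoid is the classical limit of a map into the Hochschild complex of the convolution algebra. We give a short, self-contained proof that treats all degrees and all normalized cochains at once. Both sides of their formula are read off from one Taylor coefficient of the cochain at the units.
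\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two ways to pass from a Lie groupoid $\G$ to its Lie algebroid $A$. One is differentiation: the van Est map $\V$ of \cite{cms} turns a normalized deformation cochain of $\G$ into a deformation cochain of $A$, which by \cite{cm} is a linear multivector field on $A^*$. The other is the classical limit, in which the convolution algebra of $\G$ degenerates to an algebra of functions on $A^*$, see \cite{lr}. Kosmeijer and Posthuma \cite{kp} attach to each deformation cochain $c$ a Hochschild cochain $\Phi(c)$ on the convolution algebra. Their main theorem says that the antisymmetrized classical limit of $\Phi(c)$ is $\V(c)$.

The only earlier proof we know is theirs, and our comparisons refer to the July 2021 version of \cite{kp}. It extends vector fields to the deformation to the normal cone, identifies the nerve of the adiabatic groupoid as such a deformation, and determines the Fourier transform of a linear vector field. This settles degree one. In higher degrees the computation is carried out for cup products of a vector field with functions.

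The purpose of this note is to replace these steps by one Taylor expansion. In suitable coordinates on the nerve, a normalized cochain vanishes on certain coordinate subspaces, so its components are multilinear expressions with smooth coefficients. The van Est map extracts the values of these coefficients at the units. Rescaling the coordinates extracts the same values, and the multilinear factors absorb exactly the negative powers of the parameter in the formula. The argument is the same in every degree and applies to every normalized cochain. The existence of the limit needs only the chain rule and differentiation under the integral sign. No result of \cite{kp} is used.

Several ingredients have a history. Rescaled coordinates are used in \cite{lr} to compute the limit of a commutator, and in \cite{kp} the powers of the parameter are distributed over the factors of a cup product. For scalar cochains, the role of the van Est map in the classical limit goes back to \cite{ppt}, and its description as a leading Taylor coefficient can be found in \cite{lackman}. The facts about Schwartz families that we need are adapted from \cite[\S4]{cr}, see also \cite{ds}; we include their proofs.

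Section~\ref{prelim} contains the definitions of $\Phi$ and $\V$, and Section~\ref{limit} those of the limit and the quantization maps. The theorem is proved in Section~\ref{main}. Two conventions that are printed differently in \cite{kp}, a sign and the normalization condition, are discussed at the end.

\section{Preliminaries}\label{prelim}

All manifolds are Hausdorff, and functions and densities may be complex valued. We fix a Lie groupoid $\G\rightrightarrows M$ with source $s$ and target $r$, so that $gh$ is defined when $s(g)=r(h)$. Its Lie algebroid $A=\ker ds|_M$ has rank $d$, and $\vec\alpha$ is the right-invariant vector field of $\alpha\in\Gamma(A)$.

\subsection{Densities and adapted charts}

Let $\pi:P\to M$ be a submersion with a section, through which we regard $M$ as a submanifold of $P$. A \emph{density} on $P$ will mean a smooth density along the fibers of $\pi$. A chart $(x,u)$ around a point of $M$ is \emph{adapted} if $\pi(x,u)=x$ and $M=\{u=0\}$. It induces linear coordinates $(x,v)$ on the vertical bundle $\ker d\pi|_M$.

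A projectable vector field $X=B(x)\cdot\del_x+C(x,u)\cdot\del_u$ acts on densities by differentiating the pull-back along its flow:
\begin{equation}\label{lie}
X(a\,|du|)=\big(B\cdot\del_xa+\del_u\cdot(Ca)\big)\,|du|.
\end{equation}
Here $\del_u\cdot$ is the divergence in $u$. On a given fiber, the result depends only on the values of $X$ along that fiber.

\subsection{Coordinates on the nerve}

We need two such submersions: $s:\G\to M$, and the map $(g_1,\dots,g_k)\mapsto s(g_k)$ on the manifold $\G^{(k)}$ of composable strings. In both cases the section is given by the units. An adapted chart of $\G$ yields an adapted chart $(x,u)=(x,u_1,\dots,u_k)$ of $\G^{(k)}$ by
\begin{equation}\label{chart}
g_j=(x_j,u_j),\qquad x_k=x,\qquad x_{j-1}=r(x_j,u_j).
\end{equation}
The $x_j$ are smooth functions of $(x,u_2,\dots,u_k)$, equal to $x$ at $u=0$. The arrow $g_j$ is a unit exactly when $u_j=0$.

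Multiplication $m:\G^{(k)}\to\G$ is a submersion over $M$. If all $u_i$ with $i\neq j$ vanish, the product is $(x,u_j)$. Hence on the vertical bundles
\begin{equation}\label{sum}
dm(v_1,\dots,v_k)=v_1+\dots+v_k.
\end{equation}

\subsection{Deformation cochains and the maps $\Phi$ and $\V$}

\begin{defi}[\cite{cms}]\label{cochain}
A \emph{deformation $k$-cochain}, $k\geq1$, is a smooth map $c:\G^{(k)}\to T\G$ with $c(g_1,\dots,g_k)\in T_{g_1}\G$, whose projection $s_c=ds\circ c$ is unchanged when $g_1$ moves in its source fiber. It is \emph{normalized} if it is tangent to $M$ whenever $g_1$ is a unit, and zero whenever one of $g_2,\dots,g_k$ is a unit.
\end{defi}

The convolution algebra consists of the compactly supported densities on $\G$. For such densities $a_1,\dots,a_k$, the map of \cite{kp} is
\begin{equation}\label{phi}
\Phi(c)(a_1,\dots,a_k)=m_*\Big(\big(c(-,g_2,\dots,g_k)a_1\big)(g_1)\,a_2(g_2)\cdots a_k(g_k)\Big),
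\end{equation}
where $c(-,g_2,\dots,g_k)$ acts by \eqref{lie} and $m_*$ is integration over the strings with a given product. The integrand is a density on $\G^{(k)}$, because a string is built by choosing $g_k,\dots,g_1$ successively in source fibers. In the chart \eqref{chart} it is the product of the coefficients times $|du_1\cdots du_k|$.

Let $c$ be normalized and $\alpha\in\Gamma(A)$, and let $\varphi^\epsilon_\alpha$ be the flow of $\vec\alpha$. Put $R_\alpha c=[c,\vec\alpha]|_M$ if $k=1$, and
\[
(R_\alpha c)(g_1,\dots,g_{k-1})=(-1)^{k-1}\frac{d}{d\epsilon}\Big|_{\epsilon=0}c\big(g_1,\dots,g_{k-1},\varphi^\epsilon_\alpha(s(g_{k-1}))^{-1}\big)
\]
if $k\geq2$. The van Est map of \cite[\S10]{cms} is
\begin{equation}\label{ve}
\V(c)(\alpha_1,\dots,\alpha_k)=\sum_{\sigma\in S_k}(-1)^\sigma R_{\alpha_{\sigma(k)}}\cdots R_{\alpha_{\sigma(1)}}c.
\end{equation}
We identify sections of $A$ with fiberwise linear functions on $A^*$, and regard $\V(c)$ as the $k$-vector field on $A^*$ with these values on linear functions. This determines it if $d>0$, since the differentials of linear functions span the cotangent spaces off the zero section. If $d=0$, then $A^*=M$ and $\V(c)$ is its symbol, which is $s_c$ for $k=1$ and zero otherwise.

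\section{From the groupoid to the algebroid}\label{limit}

\subsection{Schwartz families}

Let $\pi:P\to M$ be as above, with fibers of dimension $n$. A function or density depending smoothly on $0<|t|\leq1$ is \emph{flat} if all its derivatives, including those in $t$, are $O(|t|^N)$ for every $N$, locally uniformly.

In an adapted chart centered at a point of $M$ we substitute $u=tv$. Call $F(x,v,t)$ \emph{rapid} if, for $|t|\leq1$ and $(x,tv)$ in some neighborhood of the center, it is smooth (also at $t=0$) and all its derivatives are $O((1+|v|)^{-N})$ for every $N$.

For smooth $h$, every derivative of $h(x,tv)$ is bounded by a polynomial in $|v|$. The chain rule therefore gives the following rules, in which $h,y,y_j,L$ are smooth functions evaluated at $(x,tv)$.
\begin{itemize}
\item[(R1)] If $F$ is rapid, so are its derivatives and its products with $h$ and with polynomials in $v$. So is $F(y,Lv,t)$ for an invertible matrix $L$, since $|Lv|\geq\mathrm{const}\,|v|$.
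\item[(R2)] If $F_1,\dots,F_k$ are rapid, then $\prod_jF_j(y_j,v_j,t)$ is rapid in the variable $v=(v_1,\dots,v_k)$.
\item[(R3)] If $F$ is rapid, every derivative of $|t|^{-n}F(x,u/t,t)$ is bounded by a power of $1/|t|$, and this function is flat where $u\neq0$. If $b(x,u,t)$ is flat, then $|t|^nb(x,tv,t)$ is rapid and vanishes at $t=0$, since $|t|\leq\mathrm{const}/(1+|v|)$.
\end{itemize}

\begin{defi}\label{schwartz}
A smooth family $(a_t)_{0<|t|\leq1}$ of densities on $P$, supported in a fixed compact set, is a \emph{Schwartz family} if it is flat on $P\setminus M$ and, in an adapted chart around each point of $M$,
\[
a_t=F(x,v,t)\,|dv|,\qquad v=u/t,
\]
with $F$ rapid. Its \emph{limit} is the density $\lim_{t\to0}a_t=F(x,v,0)|dv|$ on the vertical bundle.
\end{defi}

The choice of chart does not matter. A change of adapted charts has the form $(x',u')=(y(x),L(x,u)u)$ with $L$ invertible near $M$. Then $v'=L(x,tv)v$, and $|dv'|/|dv|$ is a smooth function of $(x,tv)$, so (R1) applies. At $t=0$ this is the induced linear change of coordinates.

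\begin{lem}\label{push}
Let $p:P\to Q$ be a submersion over $M$ that respects the sections. If $a_t$ is a Schwartz family on $P$, then $p_*a_t$ is one on $Q$, and $\lim p_*a_t=(dp)_*\lim a_t$.
\end{lem}

\begin{proof}
Around each point of $M$ there are adapted charts in which $p(x,u,u')=(x,u)$. By (R1) and a partition of unity, we may assume that the family is supported in a compact subset either of $P\setminus M$ or of a small chart of this kind. In the first case $a_t$ and $p_*a_t$ are flat, so by (R3) both are Schwartz with limit zero. In the second case $a_t=F(x,v,v',t)|dv\,dv'|$ and
\[
p_*a_t=\Big(\int F(x,v,v',t)\,dv'\Big)|dv|.
\]
The integral is rapid, by differentiation under the integral sign, so $p_*a_t$ is flat off $M$ by (R3). Setting $t=0$ gives the limit.
\end{proof}

\subsection{The Fourier transform and the quantization maps}

Fix a Haar system, that is, a positive right-invariant density $\lambda$ on $\G$. Its restriction to $M$ gives a translation-invariant density $\mu$ on the fibers of $A$. We identify functions and densities through the Haar system of the adiabatic groupoid, which is $|t|^{-d}\lambda$ for $t\neq0$ and $\mu$ for $t=0$. In an adapted chart,
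\[
|t|^{-d}\lambda=\ell(x,tv)|dv|,\qquad \mu=\ell(x,0)|dv|,
\]
with $\ell$ smooth and positive. Thus Schwartz families on $\G$ are the Schwartz type functions on the adiabatic groupoid, and the limit is restriction to $t=0$. This is the meaning of $\lim_{t\to0}$ in \cite{kp}.

Write $\Sc$ for the fiberwise Schwartz functions with compact support over $M$. The Fourier transform $\F_\mu:\Sc(A)\to\Sc(A^*)$ is the isomorphism
\begin{equation}\label{fourier}
(\F_\mu\phi)(x,\xi)=\int_{A_x}e^{i\langle\xi,v\rangle}\phi(x,v)\,\mu_x(v).
\end{equation}
Let $\exp$ be any diffeomorphism between neighborhoods of $M$ in $A$ and in $\G$ that induces the identity on $M$ and on its normal bundle. Let $\chi$ be a cut-off function, equal to $1$ near $M$, whose support lies in the image of $\exp$ and is proper over $M$. The \emph{quantization maps} are
\[
q_t(f)(g)=\chi(g)\,(\F_\mu^{-1}f)\big(\exp^{-1}(g)/t\big),\qquad f\in\Sc(A^*).
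\]
These form a Schwartz family with limit $\F_\mu^{-1}f$. Indeed, they are flat off $M$ because $\exp^{-1}(g)\neq0$ there. Near $M$ we have $\exp^{-1}(x,u)=(y(x,u),L(x,u)u)$ with $y(x,0)=x$ and $L(x,0)=1$, so (R1) applies.

\section{The classical limit and the van Est map}\label{main}

\subsection{The leading coefficient of a cochain}

Fix a normalized $k$-cochain $c$ and a chart \eqref{chart}, and write $c=B\cdot\del_x+C\cdot\del_u$ as a tangent vector at $g_1$. Definition~\ref{cochain} says that $B$ is independent of $u_1$ and vanishes when one of $u_2,\dots,u_k$ does, and that $C$ vanishes when one of $u_1,\dots,u_k$ does. Taylor's formula with integral remainder, applied in each of these variables, gives
\begin{equation}\label{taylor}
B=\beta_{x,u}(u_2,\dots,u_k),\qquad C=\gamma_{x,u}(u_1,\dots,u_k).
\end{equation}
Here $\beta_{x,u}$ and $\gamma_{x,u}$ are multilinear maps depending smoothly on $(x,u)$, and $\beta_{x,u}$ is independent of $u_1$. Let $\beta$ and $\gamma$ denote their values at $u=0$. For functions $f_j(x,\xi)$ on $A^*$ put
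\[
D(f_1,\dots,f_k)=\beta(\del_\xi f_2,\dots,\del_\xi f_k)\cdot\del_xf_1-\big\langle\xi,\gamma(\del_\xi f_1,\dots,\del_\xi f_k)\big\rangle.
\]
For $k=1$, $\beta$ is simply the vector field $s_c$. We shall express both sides of the theorem in terms of $D$.

\begin{prop}\label{local}
Over the chart,
\[
\V(c)(f_1,\dots,f_k)=(-1)^{k-1}\sum_{\sigma\in S_k}(-1)^\sigma D(f_{\sigma(1)},\dots,f_{\sigma(k)}).
\]
\end{prop}

\begin{proof}
For $d=0$ this is immediate. Otherwise, as both sides are multivector fields, it suffices to take linear functions $f_j=\langle\xi,\alpha_j(x)\rangle$.

Inversion acts as $-1$ on the normal bundle of $M$, so the arrow $\varphi^\epsilon_\alpha(x)^{-1}$ has fiber coordinate $-\epsilon\alpha(x)+O(\epsilon^2)$. For $k\geq2$, both expressions in \eqref{taylor} have $u_k$ as a linear factor. Hence $R_\alpha$ replaces this factor by $(-1)^k\alpha(x)$ and sets $u_k=0$ in the coefficients. The result again has the form \eqref{taylor}. Repeating, we find that $R_{\alpha_2}\cdots R_{\alpha_k}c$ is the vector field
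\[
\varepsilon\Big(\beta(\alpha_2,\dots,\alpha_k)\cdot\del_x+\big(\gamma(u,\alpha_2,\dots,\alpha_k)+O(|u|^2)\big)\cdot\del_u\Big),
\]
where $\varepsilon=(-1)^{k(k+1)/2-1}$. Its bracket with $\vec\alpha_1=(\alpha_1(x)+O(|u|))\cdot\del_u$ at $u=0$ is
\[
R_{\alpha_1}\cdots R_{\alpha_k}c=\varepsilon\big(\beta(\alpha_2,\dots,\alpha_k)\cdot\del_x\alpha_1-\gamma(\alpha_1,\dots,\alpha_k)\big).
\]
As a linear function on $A^*$, this is $\varepsilon D(f_1,\dots,f_k)$. In \eqref{ve} the operators occur in the reverse order, which contributes the sign $(-1)^{k(k-1)/2}$. The total sign is $(-1)^{k^2-1}=(-1)^{k-1}$.
\end{proof}

\subsection{The theorem of Kosmeijer and Posthuma}

\begin{thm}\label{thm}
Let $c$ be a normalized deformation cochain of degree $k\geq1$, and let $f_1,\dots,f_k\in\Sc(A^*)$. Then
\[
\V(c)(f_1,\dots,f_k)=\F_\mu\Big(\lim_{t\to0}\sum_{\sigma\in S_k}\frac{(-1)^\sigma}{(it)^{k-1}}\,\Phi(c)\big(q_t(f_{\sigma(1)}),\dots,q_t(f_{\sigma(k)})\big)\Big).
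\]
Each summand is a Schwartz family, so the limit exists in the sense of Definition~\ref{schwartz}. The same holds if $q_t(f_j)$ is replaced by any Schwartz family with limit $\F_\mu^{-1}f_j$.
\end{thm}

\begin{proof}
Let $a_1,\dots,a_k$ be Schwartz families with limits $\F_\mu^{-1}f_j$. Let $\omega_t$ be $t^{1-k}$ times the integrand in \eqref{phi}, so that
\[
t^{1-k}\Phi(c)(a_1,\dots,a_k)=m_*\omega_t.
\]

We claim that $\omega_t$ is a Schwartz family on $\G^{(k)}$. It is supported in a fixed compact set. Near a string in which $g_j$ is not a unit, the $j$-th factor is flat, while by (R3) all derivatives of the other factors are bounded by powers of $1/|t|$. So $\omega_t$ is flat off $M$. Near $M$, write $a_j=F_j|dv|$ and substitute $u_j=tv_j$. By \eqref{taylor}, $B$ acquires a factor $t^{k-1}$ and $C$ a factor $t^k$, while $\del_{u_1}=t^{-1}\del_{v_1}$. Thus \eqref{lie} gives
\begin{equation}\label{omega}
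\begin{split}
\omega_t=\Big(&\beta_{x,tv}(v_2,\dots,v_k)\cdot(\del_xF_1)\,F_2\cdots F_k\\
&+\del_{v_1}\cdot\big(\gamma_{x,tv}(v_1,\dots,v_k)\,F_1\cdots F_k\big)\Big)\,|dv_1\cdots dv_k|,
\end{split}
\end{equation}
where the $j$-th factor is evaluated at $(x_j(x,tv),v_j,t)$. We have used that no $x_j$ depends on $u_1$. All negative powers of $t$ have cancelled, and the coefficient is rapid by (R1) and (R2). This proves the claim.

By Lemma~\ref{push} and \eqref{sum}, $m_*\omega_t$ is a Schwartz family, and
\[
\F_\mu\big(\lim_{t\to0}m_*\omega_t\big)(x,\xi)=\int_{A_x^k}e^{i\langle\xi,v_1+\dots+v_k\rangle}\,\omega_0,
\]
where $\omega_0$ is \eqref{omega} at $t=0$. There $x_j=x$ for all $j$, and
\[
f_j(x,\xi)=\int e^{i\langle\xi,v\rangle}F_j(x,v,0)\,dv.
\]
In the integral over $A_x^k$, a factor $v_j$ therefore acts on $f_j$ as $-i\del_\xi$, and integration by parts turns the divergence in $v_1$ into contraction with $-i\xi$. The integral equals
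\[
(-i)^{k-1}\beta(\del_\xi f_2,\dots,\del_\xi f_k)\cdot\del_xf_1+(-i)^{k+1}\big\langle\xi,\gamma(\del_\xi f_1,\dots,\del_\xi f_k)\big\rangle,
\]
which is $(-i)^{k-1}D(f_1,\dots,f_k)$. Dividing by $i^{k-1}$, we obtain
\[
\F_\mu\Big(\lim_{t\to0}\frac{1}{(it)^{k-1}}\Phi(c)(a_1,\dots,a_k)\Big)=(-1)^{k-1}D(f_1,\dots,f_k).
\]
Antisymmetrizing and applying Proposition~\ref{local} finishes the proof.
\end{proof}

\begin{rmk}[The sign]
In \cite{kp} the Fourier kernel is printed as $e^{-i\langle\xi,v\rangle}$, but the proof lets multiplication by $v$ correspond to $\frac1i\del_\xi$, as it does for \eqref{fourier}. Changing the kernel amounts to $\xi\mapsto-\xi$, which multiplies $D$ by $(-1)^{k-1}$. With the printed kernel, Theorem~\ref{thm} therefore holds with $-it$ in place of $it$.
\end{rmk}

\begin{rmk}[The normalization]
Definition~\ref{cochain} is the condition of \cite{cms} on which $\V$ is defined, and it is the one used in the proof in \cite{kp}. The definition printed in \cite{kp} asks only $s_c$, and not $c$, to vanish when one of $g_2,\dots,g_k$ is a unit. This would not suffice. On the group $\R$, the cochain $c(g_1,g_2)=g_1\del_u$ satisfies the weaker condition, and the antisymmetrization of $\Phi(c)(q_t(f_1),q_t(f_2))$ has a limit with Fourier transform $-\xi(f_1'f_2-f_2'f_1)$. In general it then diverges after division by $t$.
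\end{rmk}

\begin{rmk}[Supports]
The definition of the Schwartz algebra in \cite{cr} also asks the supports of $a_t$ to shrink to $M$ as $t\to0$. This fails for $q_t(f)$ when, for instance, $f$ is a fiberwise Gaussian, which is why we ask for flatness off $M$, as in \cite{ds}. Nothing is lost: $\Phi(c)(a_1,\dots,a_k)$ is supported in the product of the supports of the $a_j$, so it satisfies the stronger condition whenever they do. Likewise, the range $|t|\leq1$ can be replaced by any compact interval around $0$.
\end{rmk}

\end{document}
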